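\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}[1]{\mathcal C_{(#1)}}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathbf M}
\newcommand{\s}{\mathbf s}
\newcommand{\cc}{\mathbf c}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\whp}{{\bf whp}}

\title{Connected components of random graphs with arbitrary degrees:\\ limit laws without tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove limit laws for the component sizes of supercritical random graphs with given degrees, for instance i.i.d.\ degrees. We treat the configuration model for every limiting degree distribution, and the uniform simple graph for every limiting degree distribution with finite mean.

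There are two main results. First, the giant component satisfies a central limit theorem. For the simple graph this was known only for degrees with finite variance. Secondly, we find the asymptotic law of the second largest component. When the mean degree $\mu$ is finite and a positive fraction of the nodes have degree one, its size is asymptotic to $\log N/\log(\mu/\kappa)$, where $\kappa=\min_{0<z<1}f'(z)/z$ and $f$ is the generating function of the degrees. The main new step is a concentration bound for the edges at nodes of high degree, which we derive from the Heilmann--Lieb theorem.
\end{abstract}

\section{Introduction}
The degrees in real networks are often modelled by a power law, frequently with an exponent $\tau\in(2,3)$, for which the mean is finite and the variance is infinite. The basic model for such a network is a random graph with prescribed degrees, and the first question about it concerns the sizes of its connected components.

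Van der Hofstad, Hooghiemstra and Znamenski \cite[Theorem 1.1]{HHZ} studied this question for the configuration model with $N$ nodes and i.i.d.\ degrees of mean $\mu$. Under conditions on the tail of the degrees, they showed that the largest component has $qN(1+o(1))$ nodes, where $q$ is the survival probability of a branching process. They bounded the other components by $(1+\delta)\log N/\log(\mu/2)$ when $\tau>2$ and $\mu>2$, and by a constant when $\tau\in(1,2)$.

In this paper we replace both parts of their theorem by limit laws, with no condition on the tail and without the restriction $\mu>2$. We also prove these limit laws for the uniform simple graph. With infinite variance degrees, the probability that the configuration model is simple tends to zero, so that results cannot be transferred by conditioning.

We define the models in Section \ref{sec-mod}, state the results in Section \ref{sec-res}, and compare them with earlier work in Section \ref{sec-rel}.

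\subsection{The configuration model}\label{sec-mod}
For each $N$, let $d_1,\dots,d_N$ be positive integers with even sum $L_N$. Put $\mu_N=L_N/N$, and let $n_j$ be the number of nodes of degree $j$. Give node $i$ a set of $d_i$ stubs, and pair all stubs uniformly at random. We call the result \emph{the multigraph}. Conditioning it to have no self-loops or multiple edges gives \emph{the simple graph}, which is uniform among the simple graphs with these degrees.

\begin{ass}\label{ass}
There is a probability mass function $(f_j)_{j\ge1}$ such that
\begin{itemize}
\item[{\rm(i)}] $n_j/N\to f_j$ for every $j$, and $\mu_N\to\mu=\sum_j jf_j\in[1,\infty]$;
\item[{\rm(ii)}] $\sum_j j(j-2)f_j\in(0,\infty]$.
\end{itemize}
\end{ass}

This assumption is in force throughout, and part (ii) is the usual condition for supercriticality. The words \emph{both models} refer to the multigraph and, provided that $\mu<\infty$, to the simple graph. The latter then exists for large $N$ (see Section \ref{sec-hubs}).

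Suppose that the degrees are i.i.d.\ copies of a random variable $D$ with law $(f_j)$, where $d_N$ is raised by one if the sum is odd. Then (i) holds almost surely, whatever the law of $D$, so that our theorems apply conditionally on the degrees.

Let $f(z)=\sum_jf_jz^j$ and $\psi(z)=f'(z)/z$, and suppose that $f_1>0$. Then $\psi$ is strictly convex on $(0,1)$, with $\psi(0+)=\infty$, $\psi(1-)=\mu$ and $\psi'(1-)>0$. Hence it has a unique minimizer $\rho\in(0,1)$, and
\begin{equation}\label{kappa}
\kappa=\psi(\rho)=\min_{0<z<1}\frac{f'(z)}z<\mu .
\end{equation}
We put $b=\gcd\{j-1:f_j>0\}$ and $v_*=\rho^2f'''(\rho)/f'(\rho)$. When $\mu<\infty$, we let $\xi\in(0,\rho)$ solve $f'(\xi)=\mu\xi$, and we define
\[
q=1-f(\xi),\qquad \gamma=\big(1-f''(\xi)/\mu\big)^{-1}\in(1,\infty).
\]

\subsection{Connected components of the random graph}\label{sec-res}
Let $|\C1|\ge|\C2|\ge\cdots$ be the numbers of nodes in the components, padded with zeros. We write \whp{} for `with probability tending to one'.

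\begin{theorem}[The giant component]\label{thm-giant}
Let $f_1>0$.
\begin{itemize}
\item[{\rm(i)}] If $\mu<\infty$, then in both models $\E|\C1|/N\to q$ and
\[
\frac{|\C1|-\E|\C1|}{\sqrt N}\xrightarrow{d}\mathcal N(0,\sigma^2),
\]
where
\begin{equation}\label{sigma}
\sigma^2=\sum_jf_j(1+j\gamma)^2\xi^j(1-\xi^j)-2\mu\gamma^2\xi^2(1-\xi^2)>0 .
\end{equation}
\item[{\rm(ii)}] If $\mu=\infty$ and $N/\mu_N\to\infty$, then in the multigraph $N-\E|\C1|\sim f_1^2N/\mu_N$ and
\[
\frac{|\C1|-\E|\C1|}{\sqrt{N/\mu_N}}\xrightarrow{d}\mathcal N(0,2f_1^2).
\]
\end{itemize}
\end{theorem}

The result for the other components needs some notation. Put $K=\lceil N^{1/10}\rceil$, and call a node of degree larger than $K$ a \emph{hub}. In the simple graph, a node is \emph{free} if it is neither a hub nor adjacent to one. We let $M_j$ be the number of free nodes of degree $j$, and $R$ the number of stubs in edges that meet no hub. In the multigraph we declare all nodes free, and put $M_j=n_j$ and $R=L_N$. We call $\M=((M_j)_{j\ge1},R)$ the \emph{profile}, and define, for $k\ge2$,
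\begin{equation}\label{Lambda}
g(z)=\frac1R\sum_jjM_jz^{j-1},\qquad
\Lambda_k=\frac{R}{k(k-1)}\,[z^{k-2}]\,g(z)^k,\qquad
\theta=\min_{z>0}\frac{g(z)}z,
\end{equation}
and $\Lambda_{\ge k}=\sum_{l\ge k}\Lambda_l$. Here $[z^n]$ extracts the coefficient of $z^n$. A bar indicates that these quantities are evaluated at the deterministic profile $\bar\M=\E\M$. In both models, $\bar\theta\sim\kappa/\mu_N$.

\begin{theorem}[Sizes of the other components]\label{thm-second}
Let $f_1>0$ and fix $r\ge1$. The following hold in both models.
\begin{itemize}
\item[{\rm(i)}] As $N\to\infty$,
\[
\sup_{k\ge2}\Big|\prob\big(|\C{r+1}|<k\big)-\prob\big(\Poi(\bar\Lambda_{\ge k})<r\big)\Big|\to0 .
\]
\item[{\rm(ii)}] If $\mu<\infty$, then $|\C{r+1}|/\log N\to1/\log(\mu/\kappa)$ in probability.
\item[{\rm(iii)}] Suppose that only $o(N/\log N)$ nodes have $d_i\not\equiv1\pmod b$, which is automatic for i.i.d.\ degrees or when $b=1$. Then, for $k\to\infty$ with $k=O(\log N)$ and $k\equiv2\pmod b$,
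\begin{equation}\label{Lasy}
\bar\Lambda_{\ge k}\sim\frac{b\rho^2}{(1-\bar\theta^{\,b})\sqrt{2\pi v_*}}\;L_N\,k^{-5/2}\,\bar\theta^{\,k}.
\end{equation}
\end{itemize}
\end{theorem}

We have $f_1<\kappa\le\psi(1/2)<2$. Thus the true constant in (ii) lies strictly between the lower bound $1/\log(\mu/f_1)$ and the upper bound $1/\log(\mu/2)$ of \cite[Theorems 1.1 and 1.2]{HHZ}. Part (i) also covers the case left out of Theorem \ref{thm-giant}(ii). If $N/\mu_N\to c<\infty$, then, together with Proposition \ref{prop-gap} below, it shows that $(N-|\C1|)/2$ is asymptotically $\Poi(f_1^2c/2)$.

In the next statement, probabilities include the randomness of the degrees.

\begin{cor}[I.i.d.\ degrees]\label{cor}
Let the degrees be i.i.d., with $f_1>0$ and $\E[D(D-2)]>0$.
\begin{itemize}
\item[{\rm(i)}] If $\E[D\log D]<\infty$, then in both models, uniformly in $k\in\{2,2+b,2+2b,\dots\}$,
\[
\prob(|\C2|<k)=\exp\big\{-AN k^{-5/2}(\kappa/\mu)^k\big\}+o(1),\qquad
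A=\frac{b\mu\rho^2}{(1-(\kappa/\mu)^b)\sqrt{2\pi v_*}} .
\]
In particular, $|\C2|=(\log N-\frac52\log\log N)/\log(\mu/\kappa)+O_{\prob}(1)$.
\item[{\rm(ii)}] Let $\prob(D>x)$ be regularly varying with exponent $1-\tau$, where $\tau\in(\frac32,2)$ and $1/(2-\tau)$ is not an integer. Then, in the multigraph, \whp{} $|\C2|$ equals the largest $k<1/(2-\tau)$ for which some tree on $k$ nodes has all its degrees in the support of $D$.
\end{itemize}
\end{cor}

When $f_1,f_2>0$, the value in (ii) is $1+\lfloor(\tau-1)/(2-\tau)\rfloor$. The constant $(1+\delta)(\tau-1)/(2-\tau)$ in \cite[Theorem 1.1]{HHZ} should therefore be read as a bound on the number of edges rather than nodes. For $\tau<\frac32$, the graph is \whp{} connected \cite[Theorem 1.3]{HHZ}.

The only i.i.d.\ case that remains is $f_1=0$.

\begin{theorem}[Graphs without nodes of degree one]\label{thm-cycles}
Let $n_1=0$. In both models, \whp{} all components except the largest are cycles, and $N-|\C1|\xrightarrow{d}\sum_kkP_k$. Here the $P_k$ are independent Poisson variables with means $(2f_2/\mu)^k/(2k)$, and the sum is over $k\ge1$ for the multigraph and over $k\ge3$ for the simple graph.
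\end{theorem}

\subsection{Related results and open problems}\label{sec-rel}
The law of large numbers for the giant component is due to Molloy and Reed \cite{MR95,MR98}, who also bounded the other components by $O(\log N)$, under a restriction on the maximal degree. The hypotheses of the law of large numbers were weakened by Janson and Luczak \cite{JL}, and Bollob\'as and Riordan \cite{BR} proved it in both models under Assumption \ref{ass} with $\mu<\infty$. We use their result below.

For the fluctuations in the multigraph, Ball and Neal \cite{BN} found the asymptotic variance, and Barbour and R\"ollin \cite{BaR} proved asymptotic normality. Janson \cite{Ja} weakened their conditions, and the multigraph case of Theorem \ref{thm-giant}(i) should be attributed to these papers. Janson also treated the simple graph, assuming that the second moment of the degrees converges to a finite limit; see \cite{Jb} for another approach. He remarks in \cite[Section 2]{Ja} that his results probably extend to unbounded second moments, but that this would need completely different methods. Theorem \ref{thm-giant}(i) gives this extension for the giant component.

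For the second largest component of the simple graph, the most general bounds that we know are those of Addario-Berry, Reed and Yap \cite{ARY}. They apply far beyond Assumption \ref{ass}, and under it they give $O(\log N)$, without identifying a constant. The correction $\frac52\log\log N$ and the Poisson law go back to Erd\H os and R\'enyi \cite{ER} for their model. For given degrees, sharp results on the largest \emph{subcritical} component were obtained by Riordan \cite{Rio} and by Coulson and Perarnau \cite{CP}. We know of no earlier version of Theorem \ref{thm-second} for heavy-tailed degrees. Theorem \ref{thm-cycles} is included for completeness. It was proved by Federico and van der Hofstad \cite{FH} for the multigraph, with a counterpart for simple graphs with finite variance degrees; see also {\L}uczak \cite{Luc}.

Our proofs borrow several ideas. As in \cite{BaR,Ja}, we study the giant through the small trees outside it. Deriving normality from factorial moments of order $\sqrt N$ is in the spirit of Gao and Wormald \cite{GW}. The half-plane property of matching polynomials is due to Heilmann and Lieb \cite{HL}, and Wagner \cite{Wag} applied such properties to subgraphs with degree constraints. That zero-free regions control fluctuations is also well known; see \cite{LPRS}. What we believe to be new is Proposition \ref{prop-compare}, which shows that the set of stubs attached to hubs in the uniform simple graph is close in law to a random set with the half-plane property.

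Three questions are not answered here. We do not treat the simple graph when $\mu=\infty$; for i.i.d.\ power-law degrees it can exist only in the boundary case $\tau=2$ (see \cite{AL}). We do not prove that $\mathrm{Var}|\C1|/N$ converges in the simple graph. Finally, the barely supercritical regime of \cite{HJL} lies outside Assumption \ref{ass}.

\subsection{Organization of the paper}
In Section \ref{sec-conn} we show that almost everything outside the giant consists of small trees. In Section \ref{sec-sizes} we count these trees and prove the results stated above, using a concentration bound for the profile. That bound is proved in Section \ref{sec-hubs}. Throughout, $C$ and $c$ denote positive constants independent of $N$, and $N$ is assumed to be large.

\section{Connectivity properties}\label{sec-conn}
In this section we allow $f_1=0$. In that case we let $\rho\in(0,1)$ be any number with $\psi(\rho)<\mu$, and put $\kappa=\psi(\rho)$. Let $Y_m$ be the number of components that have $m$ edges and are not trees. Let $\mathcal E$ be the event that $|\C1|>K$ and all other components have fewer than $K$ edges.

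\begin{prop}[No components of intermediate size]\label{prop-gap}
In both models:
\begin{itemize}
\item[{\rm(i)}] $\prob(\mathcal E^c)=O(N^{-2})$.
\item[{\rm(ii)}] There is $a<1$ such that $\E Y_m\le a^m$ for all $m\le K$. For fixed $m$, the expected number of components with $m$ edges and fewer than $m$ nodes tends to zero, and if $\mu=\infty$, then $\E Y_m\to0$.
\end{itemize}
\end{prop}

We first record how this will be used. A \emph{small tree} is a component that is a tree with at most $K$ nodes. Let $X$ be the number of nodes in small trees, and let $U=\sum_{m<K}mY_m$. Then
\begin{equation}\label{U}
0\le N-|\C1|-X\le U\quad\text{on }\mathcal E,\qquad \E U=O(1),\qquad \E U=o(1)\ \text{ if }\mu=\infty .
\end{equation}

Let $\Sigma(x)$ be the sum of the $\lfloor x\rfloor$ largest degrees. When $\mu<\infty$, Assumption \ref{ass}(i) makes the degrees uniformly integrable, so that
\begin{equation}\label{UI}
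\lim_{\eta\downarrow0}\limsup_{N\to\infty}\Sigma(\eta N)/N=0 .
\end{equation}

\begin{lemma}[Probability of a given pairing]\label{lem-switch}
For each $\delta\in(0,1)$ there is $\eps>0$ with the following property in both models. If a set $S$ of nodes has $2m\le2\eps L_N$ stubs, then any given pairing of these stubs among themselves occurs with probability at most $((1-\delta)L_N)^{-m}$.
\end{lemma}

\begin{proof}
In the multigraph the probability is $\prod_{i=1}^m(L_N-2i+1)^{-1}$, and the claim is clear. In the simple graph it is at most $G'/(G\prod_{v\in S}d_v!)$, where $G$ and $G'$ count the simple graphs with the prescribed degrees on all nodes and on $S^c$, respectively.

Number the stubs of $S$ from $1$ to $2m$, and take a graph counted by $G'$. Choose in it $m$ oriented edges $(x_1,x_2),\dots,(x_{2m-1},x_{2m})$ with distinct endpoints. Each choice can be made in at least $L_N-2m-2\Sigma(2m)$ ways. By \eqref{UI}, this is at least $(1-\delta)L_N$ when $\eps$ is small. Delete the chosen edges, and join the node of stub $i$ to $x_i$, for each $i$. This gives a graph counted by $G$, together with an assignment of the neighbours of each $v\in S$ to its stubs. These data determine the original graph and the choices. Hence $G'((1-\delta)L_N)^m\le G\prod_{v\in S}d_v!$.
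\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-gap}]
Consider a set $S$ of $k\ge2$ nodes with $2m$ stubs, where $m=k-1+\ell$ and $\ell\ge0$. By Cayley's formula with prescribed degrees $t_v$, the number of ways to form a spanning tree of $S$ from these stubs is
\begin{equation}\label{cayley}
\sum_{(t_v)}(k-2)!\prod_{v\in S}d_v\binom{d_v-1}{t_v-1}=(k-2)!\binom{2m-k}{k-2}\prod_{v\in S}d_v .
\end{equation}
The remaining $2\ell$ stubs can be paired in $(2\ell-1)!!$ ways. The number of connected pairings of $S$ is therefore at most $\frac{(k-2+2\ell)!}{2^\ell\ell!}\prod_{v\in S}d_v$. This bound also holds for $k=1$.

Put $\kappa_N=N^{-1}\sum_jjn_j\rho^{j-2}$, so that $\kappa_N\to\kappa$. The sum of $\prod_{v\in S}d_v$ over all such sets $S$ is at most
\[
\frac1{k!}[z^{k-2+2\ell}]\Big(\sum_vd_vz^{d_v-1}\Big)^k\le\frac1{k!}\rho^{2-2\ell}(N\kappa_N)^k .
\]
Since $\kappa<\mu$, we can choose $\delta>0$ and $a_0<1$ such that $a_N=N\kappa_N/L'\le a_0$, where $L'=(1-\delta)L_N$. Let $E_{k,\ell}$ be the expected number of components with $k$ nodes and $m=k-1+\ell$ edges. For $m\le\eps L_N$, Lemma \ref{lem-switch} gives
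\begin{equation}\label{Ekl}
E_{k,0}\le CNa_N^m,\qquad
E_{k,\ell}\le\frac{a_N^k}{(\ell-1)!}\Big(\frac{2m^2}{\rho^2L'}\Big)^{\ell-1}\quad(\ell\ge1).
\end{equation}
In the second bound we used $(k-2+2\ell)!/k!\le(2m)^{2\ell-2}$. Summing over $\ell\ge1$ with $m$ fixed, and decreasing $\eps$ if necessary, we find $a<1$ with
\begin{equation}\label{Ym}
\E Y_m\le a_0^m\exp\Big\{\frac{2m^2}{a_0\rho^2L'}\Big\}\le a^m\qquad(m\le\eps L_N).
\end{equation}
Part (ii) follows from \eqref{Ekl} and \eqref{Ym}, since $a_N\to0$ when $\mu=\infty$.

The same bounds show that a component with between $K$ and $\eps L_N$ edges exists with probability $O(N^{-2})$. For (i), it remains to show that, with probability $1-O(e^{-cN})$, we have $|\C1|\ge cN$ and all other components have at most $\eps L_N$ edges.

Let $\mu<\infty$. Bollob\'as and Riordan \cite[Theorem 2]{BR} proved the following in both models. For every $\eta>0$, with probability $1-O(e^{-cN})$, the ratio $|\C1|/N$ is within $\eta$ of its positive limit and $|\C2|\le\eta N$. By \eqref{UI}, this suffices.

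Let $\mu=\infty$. A given set of nodes with $2m$ stubs is a union of components with probability
\[
\prod_{i=0}^{m-1}\frac{2m-2i-1}{L_N-2i-1}\le\binom{L_N/2}{m}^{-1},
\]
as in \cite[Section 3.1]{HHZ}. For $N/4\le m\le L_N/4$, this is at most $\mu_N^{-N/4}$. Thus, outside an event of probability $2^N\mu_N^{-N/4}$, no union of components has between $N/2$ and $L_N/2$ stubs. Then some component has more than $L_N/2$ stubs. Otherwise each would have fewer than $N/2$, and adding them one at a time would give a union with between $N/2$ and $N$ stubs. The complement of this large component has fewer than $N/2$ stubs, and hence fewer than $N/2$ nodes and fewer than $\eps L_N$ edges.
\end{proof}

\section{On the connected component sizes}\label{sec-sizes}
In the simple graph, let $\F$ be the $\sigma$-field generated by the partners of the stubs of the hubs, and let $h$ be the total degree of the hubs. By \eqref{UI}, $h=o(N)$. The profile is $\F$-measurable, and always
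\begin{equation}\label{crude}
0\le M_j\le n_j,\qquad\sum_j(n_j-M_j)\le2h,\qquad0\le L_N-R\le2h .
\end{equation}
In the multigraph we let $\F$ be trivial. We will count small trees conditionally on $\F$, and then remove the conditioning with the following result, which is proved in Section \ref{sec-hubs}.

\begin{prop}[Concentration of the profile]\label{prop-conc}
In the simple graph, $\E|R-\E R|\le C\sqrt h$ and $\E|M_j-\E M_j|\le C\sqrt h$ for all $j$.
\end{prop}

\subsection{Tree counts given the profile}
Call a sequence of real-valued profiles \emph{admissible} if $0\le M_j\le n_j$, $\sum_j(n_j-M_j)=o(N)$ and $R\sim L_N$. By \eqref{crude}, every sequence of realizations of $\M$, or of convex combinations of realizations, is admissible. An estimate that holds along all admissible sequences therefore holds uniformly in the realization.

For admissible profiles, $Rg/N\to f'$ locally uniformly in the unit disc. In particular, when $f_1>0$,
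\[
\beta=g(\rho)/\rho\sim\kappa/\mu_N ,
\]
so that $\beta$ is bounded away from $1$. We write $\partial_j=\partial/\partial M_j$.

\begin{lemma}[Bounds on $\Lambda_k$]\label{lem-bounds}
Let $f_1>0$. For admissible profiles and all $k\ge2$,
\begin{equation}\label{bounds}
\Lambda_k\le R\beta^k,\qquad
0\le\partial_j\Lambda_k\le\frac{j\rho^j\beta^{k-1}}{k-1},\qquad
\sum_jM_j\partial_j^2\Lambda_k\le C\beta^{k-1}.
\end{equation}
In the simple graph there are a deterministic $\beta_*=\kappa/\mu+o(1)$ and a random variable $W$ with $\E W=o(\sqrt N)$ such that, for all $k\geq 2$,
\begin{equation}\label{lip}
|\Lambda_k-\bar\Lambda_k|\le Ck\beta_*^{k-1}W .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{Lambda} gives
\[
\partial_j\Lambda_k=\frac j{k-1}[z^{k-1-j}]g^{k-1},\qquad
\partial_j^2\Lambda_k=\frac{j^2}R[z^{k-2j}]g^{k-2},\qquad
\frac{\partial\Lambda_k}{\partial R}=-\frac{k-1}R\Lambda_k .
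\]
Now \eqref{bounds} follows from $[z^n]g^l\le\rho^{l-n}\beta^l$ and $N/R\le C\beta$. For \eqref{lip}, apply the mean value theorem on the segment from $\M$ to $\bar\M$, with $W=|R-\E R|+\sum_jj\rho^j|M_j-\E M_j|$. By Proposition \ref{prop-conc}, $\E W\le C\sqrt h=o(\sqrt N)$.
\end{proof}

For the simple graph we need McKay's enumeration formula \cite{McK}. Let $r_v\in\{0,\dots,K\}$ be degrees with even sum $R$, where $K^4=o(R)$, and put $\Gamma=\sum_vr_v(r_v-1)$. Then a uniform pairing is simple with probability
\begin{equation}\label{mckay}
\exp\{-\Omega(\Gamma,R)+O(K^4/R)\},\qquad\Omega(\Gamma,R)=\frac\Gamma{2R}+\Big(\frac\Gamma{2R}\Big)^2 .
\end{equation}
On the convex set $\{0\le\Gamma\le KR,\ R\ge N/2\}$ we have
\begin{equation}\label{Omega}
|\partial\Omega/\partial\Gamma|\le CK/N,\qquad|\partial\Omega/\partial R|\le CK^2/N .
\end{equation}

Given $\F$, the remaining $R$ stubs form a uniform simple pairing with degrees at most $K$. Removing a set of free nodes with $2T$ stubs changes $R$ by $2T$ and $\Gamma$ by at most $2KT$. Hence, for $T\le N^{2/3}$, a given simple pairing of these $2T$ stubs has conditional probability
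\begin{equation}\label{pairing}
e^{\chi}\prod_{i=1}^T\frac1{R-2i+1},\qquad\chi=O\big((K^2T+K^4)/N\big)=o(1).
\end{equation}
In the multigraph, \eqref{pairing} holds with $\chi=0$, for all pairings and all $T\le R/2$.

A small tree consists of free nodes. Its \emph{type} is the sequence $\s=(s_j)$, where $s_j$ is its number of nodes of degree $j$. Thus $|\s|=\sum_js_j\in[2,K]$ and $\sum_jjs_j=2|\s|-2$. Let $Z_\s$ be the number of small trees of type $\s$, and put
\[
\lambda_\s=\frac{(|\s|-2)!}{R^{|\s|-1}}\prod_j\frac{(jM_j)^{s_j}}{s_j!}.
\]
By the multinomial theorem,
\begin{equation}\label{sums}
\sum_{|\s|=k}\lambda_\s=\Lambda_k,\qquad
\sum_{|\s|=k}s_j\lambda_\s=M_j\partial_j\Lambda_k,\qquad
\sum_{|\s|=k}s_j(s_j-1)\lambda_\s=M_j^2\partial_j^2\Lambda_k .
\end{equation}
For a family $\cc=(c_\s)$ of nonnegative integers, put $S_j=\sum_\s c_\s s_j$ and $T=\sum_\s c_\s(|\s|-1)$. Write $(x)_n$ for the falling factorial, and define $\Delta(\cc)$ by
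\begin{equation}\label{factorial}
\E\Big[\prod_\s(Z_\s)_{c_\s}\,\Big|\,\F\Big]=\Delta(\cc)\prod_\s\lambda_\s^{c_\s}.
\end{equation}
Types with $\lambda_\s=0$ and degrees with $M_j=0$ play no role, and are omitted. Choose the nodes of the trees, and use \eqref{cayley} with $\ell=0$ and \eqref{pairing}. This gives, in the range of $T$ where \eqref{pairing} holds,
\begin{equation}\label{Delta}
\Delta(\cc)=e^{\chi}\prod_{i=1}^T\frac R{R-2i+1}\;\prod_j\frac{(M_j)_{S_j}}{M_j^{S_j}} .
\end{equation}
For any set $\mathcal J$ of degrees, the union bound for coincidences when sampling with replacement gives
\begin{equation}\label{collision}
1\ge\prod_{j\in\mathcal J}\frac{(M_j)_{S_j}}{M_j^{S_j}}\ge1-\sum_{j\in\mathcal J}\frac{S_j(S_j-1)}{2M_j}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-giant}}
Put $V=N$ if $\mu<\infty$, and $V=N/\mu_N$ if $\mu=\infty$. In the latter case let $\sigma^2=2f_1^2$. Sums over $k$ in this subsection are over $2\le k\le K$, except for sums of limiting quantities. Let $\Phi=\sum_kk\Lambda_k$.

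\begin{prop}[Conditional central limit theorem]\label{prop-clt}
For every $t>0$, uniformly in the realization of $\F$,
\[
\E\big[e^{t(X-\Phi)/\sqrt V}\mid\F\big]\to e^{\sigma^2t^2/2}.
\]
Moreover, $\E[X\mid\F]=\Phi+o(\sqrt V)$, and $\Phi/V$ tends to $1-q$ if $\mu<\infty$ and to $f_1^2$ if $\mu=\infty$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm-giant}]
Convergence of moment generating functions for $t>0$ implies $(X-\Phi)/\sqrt V\xrightarrow d\mathcal N(0,\sigma^2)$. Indeed, the laws tilted by $e^x$ have moment generating functions that converge near $0$. So they converge weakly, and undoing the tilt gives vague convergence to a probability measure.

In the multigraph $\Phi=\bar\Phi$, and in the simple graph \eqref{lip} gives $\E|\Phi-\bar\Phi|=o(\sqrt N)$. Hence $\E X=\bar\Phi+o(\sqrt V)$, and $(X-\E X)/\sqrt V$ has the same normal limit. By Proposition \ref{prop-gap} and \eqref{U}, $\E\big|N-|\C1|-X\big|=O(1)$. This proves both parts, apart from the positivity of \eqref{sigma}.

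For this, let $J$ have the nondegenerate law $\prob(J=j)=jf_j\xi^j/(\mu\xi^2)$. Then $\E J=2-1/\gamma$ and $\E\xi^{-J}=\xi^{-2}$. The function
\[
y\mapsto\frac{y\log y}{y-1}=\int_0^1\frac{y\,du}{1-u+uy}
\]
is strictly concave. Jensen's inequality with $y=\xi^{-J}$ therefore gives $\E[J/(1-\xi^J)]<2/(1-\xi^2)$. By Cauchy--Schwarz, the sum in \eqref{sigma} equals
\[
\mu\gamma^2\xi^2\,\E\Big[(J+1/\gamma)^2\frac{1-\xi^J}J\Big]\ge\frac{4\mu\gamma^2\xi^2}{\E[J/(1-\xi^J)]}>2\mu\gamma^2\xi^2(1-\xi^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-clt}]
Fix a sequence of realizations. By \eqref{bounds}, $\Lambda_k\le CV\beta^{k-2}$, which justifies the termwise limits below.

\smallskip\noindent\emph{Limits of the intensities.} Let $\alpha_k=\lim\Lambda_k/V$ and $\alpha_{k,j}=\lim M_j\partial_j\Lambda_k/V$. If $\mu=\infty$, then $\alpha_2=f_1^2/2$ and $\alpha_k=0$ for $k\ge3$.

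If $\mu<\infty$, let $\xi(x)$ be the power series solving $\xi(x)=xf'(\xi(x))/\mu$. Its radius of convergence is $\mu/\kappa>1$, and $\xi(1)=\xi$, $\xi'(1)=\gamma\xi$. Lagrange inversion gives $k\alpha_k=[x^{k-1}]f(\xi(x))$ and $\alpha_{k,j}=f_j[x^{k-1}]\xi(x)^j$. Therefore
\begin{equation}\label{lagrange}
\sum_kk\alpha_k=f(\xi),\qquad\sum_kk(k-1)\alpha_k=\mu\gamma\xi^2,\qquad\sum_kk\alpha_{k,j}=f_j\xi^j(1+j\gamma).
\end{equation}
In both cases we obtain the stated limit of $\Phi/V$.

\smallskip\noindent\emph{The mean.} Apply \eqref{factorial}--\eqref{collision} to a single tree, and sum using \eqref{sums} and \eqref{bounds}. This gives $\E[X\mid\F]-\Phi=O(1)$ in the multigraph, and $O(K^4)=o(\sqrt N)$ in the simple graph.

\smallskip\noindent\emph{A Poisson representation.} Put $w_k=e^{tk/\sqrt V}-1>0$. Then $e^{tX/\sqrt V}=\prod_\s(1+w_{|\s|})^{Z_\s}$. Expanding the product and using \eqref{factorial}, we find
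\begin{equation}\label{rep}
\E\big[e^{tX/\sqrt V}\mid\F\big]=\exp\Big\{\sum_kw_k\Lambda_k\Big\}\,\hat\E[\Delta(\cc)],
\end{equation}
where under $\hat\prob$ the $c_\s$ are independent Poisson variables with means $w_{|\s|}\lambda_\s$. By Taylor expansion,
\begin{equation}\label{taylor}
\sum_kw_k\Lambda_k=\frac{t\Phi}{\sqrt V}+\frac{t^2}2\sum_kk^2\alpha_k+o(1).
\end{equation}

\smallskip\noindent\emph{The limit of $\Delta$.} Under $\hat\prob$, the variances of $T$ and $S_j$ are at most $\sum_kk^2w_k\Lambda_k=O(\sqrt V)$. Hence, in $\hat\prob$-probability,
\[
T/\sqrt V\to t\sum_kk(k-1)\alpha_k,\qquad S_j/\sqrt V\to t\sum_kk\alpha_{k,j}.
\]
The first product in \eqref{Delta} is therefore $\exp\{T^2/R+o_{\hat\prob}(1)\}$. Next, by \eqref{sums} and \eqref{bounds},
\begin{align}
\hat\E\sum_{j\in\mathcal J}\frac{S_j(S_j-1)}{M_j}
&=\sum_{j\in\mathcal J}M_j\Big(\sum_kw_k\partial_j\Lambda_k\Big)^2+\sum_kw_k\sum_{j\in\mathcal J}M_j\partial_j^2\Lambda_k\notag\\
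&\le\frac{C\beta^2}V\sum_{j\in\mathcal J}M_jj^2\rho^{2j}+\frac C{\sqrt V}.\label{tail}
\end{align}

If $\mu=\infty$, then $N\beta^2/V\to0$ and $V/R\to0$. By \eqref{collision} and \eqref{tail}, $\Delta\to1$ in $\hat\prob$-probability.

If $\mu<\infty$, the factor of \eqref{Delta} that belongs to a fixed $j$ with $f_j>0$ is $\exp\{-S_j^2/(2M_j)+o_{\hat\prob}(1)\}$. Use this for the $j\le j_0$ with $f_j>0$, and let $\mathcal J$ contain all other degrees. The limit superior of \eqref{tail} is then at most $C\sum_{j>j_0}j^2\rho^{2j}$. Letting $j_0\to\infty$ and using \eqref{lagrange}, we obtain, in $\hat\prob$-probability,
\begin{equation}\label{Dlim}
\log\Delta\to t^2\mu\gamma^2\xi^4-\frac{t^2}2\sum_jf_j\xi^{2j}(1+j\gamma)^2 .
\end{equation}

\smallskip\noindent\emph{Convergence of $\hat\E\Delta$.} Put $T_0=N^{2/3}$ if $\mu<\infty$, and $T_0=N$ if $\mu=\infty$. We claim that $\hat\E[\Delta;T>T_0]\to0$. For $\mu=\infty$, we have $\Delta=0$ when $T>N$. For $\mu<\infty$, a collection of small trees with more than $T_0$ edges has at least $T_0/K\gg\sqrt N$ members. Moreover, the sum of $w_{|\mathcal T|}$ over all small trees $\mathcal T$ of the graph is at most $2t\sqrt N$. These collections thus contribute at most
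\[
\sum_{n\ge T_0/K}\frac{(2t\sqrt N)^n}{n!}=o(1)
\]
to the expansion of $\prod_{\mathcal T}(1+w_{|\mathcal T|})$. Since the exponential factor in \eqref{rep} is at least $1$, the claim follows.

For $T\le T_0$, \eqref{Delta} gives $\Delta\le2e^{2T^2/R}$, and $T_0=o(R)$. For a small fixed $\delta>0$,
\[
\log\hat\E e^{2\delta T}=\sum_kw_k\Lambda_k\big(e^{2\delta(k-1)}-1\big)\le C\sqrt V .
\]
Hence, for a sufficiently large constant $C_1$,
\[
\hat\E\big[\Delta;\,C_1\sqrt V<T\le T_0\big]\le2\,\hat\E\big[e^{\delta T};\,T>C_1\sqrt V\big]\le2e^{(C-\delta C_1)\sqrt V}\to0 .
\]
On $\{T\le C_1\sqrt V\}$ the variable $\Delta$ is uniformly bounded. So $\hat\E\Delta$ converges to the limit in probability of $\Delta$.

\smallskip
By \eqref{rep} and \eqref{taylor}, the proposition follows for $\mu=\infty$, with variance $4\alpha_2=2f_1^2$. For $\mu<\infty$ it follows from \eqref{lagrange} and \eqref{Dlim}, with variance
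\[
f(\xi)+\mu\gamma\xi^2+2\mu\gamma^2\xi^4-\sum_jf_j\xi^{2j}(1+j\gamma)^2 .
\]
This equals \eqref{sigma}, because $\sum_jf_j(1+j\gamma)^2\xi^j=f(\xi)+\mu\gamma\xi^2+2\mu\gamma^2\xi^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-second} and Corollary \ref{cor}}
When $\mu<\infty$, we write $k_N^*=\log N/\log(\mu/\kappa)$.

\begin{lemma}[Asymptotics of $\Lambda_{\ge k}$]\label{lem-llt}
Consider an admissible sequence of profiles.
\begin{itemize}
\item[{\rm(i)}] We have $\theta\sim\kappa/\mu_N$. If $\sum_{j\not\equiv1\,(b)}M_j=o(N/\log N)$, then \eqref{Lasy} holds for this profile.
\item[{\rm(ii)}] If $\mu<\infty$ and $\eta>0$, then $\Lambda_{\ge k}\to\infty$ for $k\le(1-\eta)k_N^*$, and $\Lambda_{\ge k}\to0$ for $k\ge(1+\eta)k_N^*$.
\end{itemize}
\end{lemma}

\begin{proof}
The convex functions $Rg(z)/(Nz)$ converge to $\psi$ locally uniformly on $(0,1)$. So their minimizers $\rho_N$ tend to $\rho$, and $\theta\sim\kappa/\mu_N$. Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ with generating function $g(\rho_Nz)/g(\rho_N)$. They have mean $1$, and
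\begin{equation}\label{tilt}
\Lambda_l=\frac{R\rho_N^2\theta^l}{l(l-1)}\,\prob(\zeta_1+\dots+\zeta_l=l-2).
\end{equation}
The law of $\zeta_1$ converges, with uniformly exponential tails, to a law with variance $v_*$. This limit has an atom at $0$, and its support generates $b\mathbb Z$. Moreover, $\prob(\zeta_1\notin b\mathbb Z)=o(1/\log N)$.

Let $\varphi_N$ be the characteristic function of $\zeta_1$, and take $0\le p<b$ and $|u|\le\pi/b$. Finitely many atoms of the limit already generate $b\mathbb Z$, so that $|\varphi_N(2\pi p/b+u)|\le e^{-cu^2}$. Also, $\varphi_N(2\pi p/b+u)=\varphi_N(u)+o(1/\log N)$. Let $l\to\infty$ with $l=O(\log N)$. For fixed $x$ and $u=x/\sqrt l$, we then have
\[
\varphi_N(2\pi p/b+u)^le^{-i(l-2)u}\to e^{-v_*x^2/2}.
\]
Fourier inversion and dominated convergence give
\[
\sqrt{2\pi v_*l}\;\prob(\zeta_1+\dots+\zeta_l=l-2)=\sum_{p=0}^{b-1}e^{-2\pi ip(l-2)/b}+o(1).
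\]
The sum equals $b$ if $l\equiv2\pmod b$, and $0$ otherwise. Insert this in \eqref{tilt} for $k\le l\le2k$, and use $\Lambda_l\le R\theta^l$ for $l>2k$. This proves (i).

The second claim in (ii) follows from \eqref{bounds}. For the first, replace $M_j$ by $0$ for all $j\not\equiv1\pmod b$. The profile remains admissible and no $\Lambda_l$ increases. Now apply (i) at a point $k\equiv2\pmod b$ within $b$ of $(1-\eta/2)k_N^*$, and use monotonicity in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}]
Part (iii) is Lemma \ref{lem-llt}(i), and part (ii) follows from part (i) and Lemma \ref{lem-llt}(ii). For part (i), fix any sequence $k=k_N\ge2$, and let $Z$ be the number of small trees with at least $k$ nodes. We proceed in three steps.

First we show that, along any sequence of realizations of $\F$,
\begin{equation}\label{condpoi}
\prob(Z<r\mid\F)-\prob\big(\Poi(\Lambda_{\ge k})<r\big)\to0,
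\end{equation}
where $\Lambda_{\ge k}$ is held fixed in the second probability. Put $\Lambda=\sum_{k\le l\le K}\Lambda_l=\Lambda_{\ge k}-o(1)$, and fix $n\ge1$. By \eqref{factorial}, $\E[(Z)_n\mid\F]$ is the sum of $\lambda_{\s_1}\cdots\lambda_{\s_n}\Delta$ over all $n$-tuples of types of size at least $k$. Here $T\le nK$, so that the first two factors in \eqref{Delta} are $1+o(1)$. By \eqref{collision} and \eqref{sums}, replacing the last factor by $1$ changes the sum by at most a constant times
\[
\Lambda^{n-1}\sum_{l\ge k}\sum_jM_j\partial_j^2\Lambda_l
+\Lambda^{n-2}\sum_{k\le l\le l'\le K}\sum_jM_j\,\partial_j\Lambda_l\,\partial_j\Lambda_{l'} ,
\]
where the second term is absent if $n=1$. We have $\sum_jM_j\partial_j\Lambda_l=l\Lambda_l$, and $\partial_j\Lambda_{l'}\le C\beta^{l'-1}/l$ for $l\le l'$. Together with \eqref{bounds}, this gives
\[
\E[(Z)_n\mid\F]=(1+o(1))\Lambda^n+O(\beta^{k-1}\Lambda^{n-1}).
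\]
Pass to a subsequence along which $\Lambda$ converges in $[0,\infty]$. If the limit is infinite, Chebyshev's inequality shows that both terms in \eqref{condpoi} tend to zero. If it is finite, then $\mu=\infty$ or, by Lemma \ref{lem-llt}(ii), $k\to\infty$. In either case $\beta^{k-1}\to0$, and \eqref{condpoi} follows by the method of moments.

Secondly, we replace $\Lambda_{\ge k}$ by $\bar\Lambda_{\ge k}$, which is needed only in the simple graph. If $k\le\frac34k_N^*$, both tend to infinity, uniformly in the realization. If $k>\frac34k_N^*$, then \eqref{lip} gives $\E|\Lambda_{\ge k}-\bar\Lambda_{\ge k}|\le N^{-3/4+o(1)}\E W\to0$. Thus $\prob(Z<r)-\prob(\Poi(\bar\Lambda_{\ge k})<r)\to0$.

Finally, on $\mathcal E$ the event $\{|\C{r+1}|<k\}$ implies $\{Z<r\}$, and the converse holds if also $U<k$. When $k\to\infty$ or $\mu=\infty$, \eqref{U} gives $\prob(U\ge k)\to0$. When $k$ is bounded and $\mu<\infty$, both events have probability tending to zero. Every subsequence has a further subsequence of one of these kinds, which completes the proof.
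\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We apply Theorem \ref{thm-second} conditionally on the degrees and take expectations.

(i) The hypothesis gives $\E[D;D>K]=o(1/\log N)$, and so $h=o_\prob(N/\log N)$. Applying Chebyshev's inequality to the degrees up to $K$, we also get $L_N-\mu N=o_\prob(N/\log N)$. Further, $\E|n_j-Nf_j|\le\sqrt N+1$ for all $j$. By \eqref{crude}, it follows that $\bar g=f'/\mu+o_\prob(1/\log N)$ uniformly near $\rho$. Hence $\bar\theta=\kappa/\mu+o_\prob(1/\log N)$. For $k$ of order $\log N$, the claim now follows from \eqref{Lasy}. It extends to all $k$ by monotonicity.

(ii) Here $L_N=N^{1/(\tau-1)+o_\prob(1)}$, because $D$ is in the domain of attraction of a stable law. So $N^k/L_N^{k-1}$ tends to infinity in probability for $k<1/(2-\tau)$, and to zero for $k>1/(2-\tau)$. By \eqref{bounds}, $\Lambda_{\ge k}\to0$ for the latter $k$. Fix $k<1/(2-\tau)$. If some tree on $k$ nodes has its degrees in the support of $D$, then $\Lambda_k\ge cN^k/L_N^{k-1}\to\infty$. Otherwise, each type contributing to $\Lambda_k$ uses a degree outside this support. Only node $N$ can have such a degree, so that $\Lambda_k=O(\mu_N^{1-k})\to0$. Now apply Theorem \ref{thm-second}(i).
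\end{proof}

\subsection{Proof of Theorem \ref{thm-cycles}}
No component is a tree, and a component with as many edges as nodes is a cycle. By Proposition \ref{prop-gap}, \whp{} all components except the largest are therefore cycles. The same proposition shows that the expected number of nodes in cycle components with length in $(k,K)$ tends to zero as $k\to\infty$, uniformly in large $N$.

There are $(M_2)_k2^k/(2k)$ ways to form a cycle of length $k$ from free nodes of degree $2$, and these cycles are simple precisely when $k\ge3$. Counting disjoint cycles in the same way and using \eqref{pairing} and \eqref{crude}, we see that the joint factorial moments of the numbers of cycle components of fixed lengths converge to those of the $P_k$. The method of moments completes the proof. \qed

\section{The edges at the hubs}\label{sec-hubs}
In this section we consider the simple graph and prove Proposition \ref{prop-conc}. We may assume that $h\ge1$. Let $H$ be the set of hubs and, for $v\notin H$, let $\mathcal S_v$ be the set of stubs of $v$. Let $B\subseteq\bigcup_{v\notin H}\mathcal S_v$ be the random set of those stubs that are paired to a hub. Then $|B|\le h$, and
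\begin{equation}\label{profileB}
R=L_N-h-|B|,\qquad M_j=n_j-\#\{v:d_v=j,\ B\cap\mathcal S_v\ne\varnothing\}\quad(j\le K).
\end{equation}
We also put $r_v=|\mathcal S_v\setminus B|$ and $\Gamma=\sum_{v\notin H}r_v(r_v-1)$.

Let $w(B)$ be the number of ways to choose a simple graph on $H$ and a map $B\to H$ that is injective on each $B\cap\mathcal S_v$, such that each hub $u$ receives $d_u$ edges in total. Since $h=o(N)$, the hubs can be joined to distinct nodes outside $H$, so that $w$ is not identically zero. If $w(B)>0$, then $R$ is even and $R\ge L_N-2h$. By \eqref{mckay}, the remaining stubs then have a simple pairing, which shows that the simple graph exists. More precisely,
\begin{equation}\label{lawB}
\prob(B)\propto w(B)\,(R-1)!!\,\exp\{-\Omega(\Gamma,R)+O(K^4/N)\}.
\end{equation}
For $t>0$, define a probability measure by $\Q_t(B)\propto w(B)t^{|B|}$. Proposition \ref{prop-conc} follows from the next two results.

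\begin{prop}[Concentration under $\Q_t$]\label{prop-subg}
Let $E_1,\dots,E_n$ be disjoint nonempty sets of stubs of nodes outside $H$, and let $I$ be the number of these sets that meet $B$. There is an absolute constant $C$ such that, for all $t>0$ and all real $z$,
\[
\E_{\Q_t}e^{z(I-\E_{\Q_t}I)}\le e^{Chz^2}.
\]
\end{prop}

\begin{prop}[Comparison with the simple graph]\label{prop-compare}
There is $t=t_N>0$ such that the law \eqref{lawB} satisfies $\E_{\Q_t}[(d\prob/d\Q_t)^2]\to1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-conc}]
For $j>K$ we have $M_j=0$. By \eqref{profileB}, each of the other $M_j$, and also $R$, is a constant minus a variable $I$ as in Proposition \ref{prop-subg}; for $R$, take the $E_i$ to be single stubs. Such a variable has variance at most $2Ch$ under $\Q_t$. By Cauchy--Schwarz and Proposition \ref{prop-compare}, $\E|I-\E_{\Q_t}I|=O(\sqrt h)$. Hence also $\E|I-\E I|=O(\sqrt h)$.
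\end{proof}

\subsection{The half-plane property}
Call a polynomial \emph{stable} if it does not vanish when all its variables have positive real part. We use two known facts.
\begin{itemize}
\item[(a)] For a finite graph with a variable $x_a$ at each vertex $a$, the sum over all matchings of $\prod_{a\text{ covered}}x_a$ is stable. This is the Heilmann--Lieb theorem \cite{HL}; see also \cite[Section 10]{COSW}.
\item[(b)] Differentiating a stable polynomial in one variable, or setting one variable to zero, gives a polynomial that is stable or identically zero. This follows from the theorems of Gauss--Lucas and Hurwitz; see \cite{COSW}. Consequently, the same holds for extracting the coefficient of a power of one variable.
\end{itemize}

\begin{lemma}[Stability of $\Q_t$]\label{lem-stable}
The polynomial $P(y)=\E_{\Q_t}\prod_{i\in B}y_i$ is stable.
\end{lemma}

\begin{proof}
Introduce a variable $x_u$ for each hub $u$. For $v\notin H$, let $P_v(x,y)$ be the polynomial in (a) for the complete bipartite graph between $H$ and $\mathcal S_v$. By the definition of $w$,
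\[
\sum_Bw(B)\prod_{i\in B}y_i=\Big[\prod_{u\in H}x_u^{d_u}\Big]\ \prod_{\{u,u'\}\subseteq H}(1+x_ux_{u'})\prod_{v\notin H}P_v(x,y).
\]
By (a), every factor on the right is stable, and hence so is their product. The left side is not identically zero, so it is stable by (b). Replacing each $y_i$ by $ty_i$ preserves stability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-subg}]
Fix $\zeta\in\mathbb C$ with $|\zeta|<1$. In $P$, set all variables of $E_1$ equal to $u$, and fix the others in the open right half-plane. The resulting polynomial $p(u)$ has all its roots $u_i$ in the closed left half-plane, where $|1-u_i|\ge|u_i|$. Thus $|p(1)|\ge|p(0)|$ and $p(1)\ne0$, so that $p(1)+\zeta p(0)\ne0$. In other words,
\[
\E_{\Q_t}\Big[\big(1+\zeta\,\mathbf 1\{B\cap E_1=\varnothing\}\big)\prod_{i\in B\setminus E_1}y_i\Big]
\]
is a stable polynomial in the remaining variables. This argument uses only stability, so we can repeat it for $E_2,\dots,E_n$. Setting the variables that are left equal to $1$, we obtain $\E_{\Q_t}(1+\zeta)^{n-I}\ne0$. With $\zeta=e^{-z}-1$, this shows that $\E_{\Q_t}e^{zI}\ne0$ for all complex $z$ with $|z|<\log2$.

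Therefore $F(z)=\log\E_{\Q_t}e^{zI}$ is analytic in this disc, with $F(0)=0$. Since $0\le I\le h$, we have $\mathrm{Re}\,F\le h$ there. By Carath\'eodory's inequality, the $l$th Taylor coefficient of $F$ is at most $2h(\log2)^{-l}$ in absolute value. Hence $F(z)-z\E_{\Q_t}I\le Chz^2$ for real $|z|\le\frac12$. For real $|z|>\frac12$, we simply use $z(I-\E_{\Q_t}I)\le h|z|\le2hz^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-compare}}
The function $t\mapsto t^2\,\E_{\Q_t}R$ is continuous, and $L_N-2h\le\E_{\Q_t}R\le L_N$. We can thus choose $t$ with $t^2\,\E_{\Q_t}R=1$. Write $\Q=\Q_t$, $R_0=\E_\Q R$ and $\Gamma_0=\E_\Q\Gamma$.

By Stirling's formula, $\log(R-1)!!=\frac R2(\log R-1)+\frac12\log2+O(1/R)$. Expanding around $R_0$, we get
\[
\log(R-1)!!=\text{const}+\tfrac12R\log R_0+O\big(((R-R_0)^2+1)/N\big),
\]
where the constant does not depend on $B$. By \eqref{profileB} and the choice of $t$, the linear term equals $|B|\log t$ plus a constant. Next, \eqref{Omega} gives
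\[
|\Omega(\Gamma,R)-\Omega(\Gamma_0,R_0)|\le\frac CN\big(K|\Gamma-\Gamma_0|+K^2|R-R_0|\big).
\]
Substituting in \eqref{lawB} and using $xy\le x^2+y^2$, we find that $d\prob/d\Q=e^Y/\E_\Q e^Y$ for a random variable $Y$ with
\begin{equation}\label{Y}
|Y|\le\frac CN\Big((R-R_0)^2+K^{-4}(\Gamma-\Gamma_0)^2+K^6\Big).
\end{equation}

Number the stubs of each node. For an ordered pair $(i,i')$ of distinct elements of $\{1,\dots,K\}$, let $\Gamma_{i,i'}$ count the nodes $v\notin H$ that have both an $i$th and an $i'$th stub, neither of them in $B$. Then $\Gamma=\sum_{i\ne i'}\Gamma_{i,i'}$. Each $\Gamma_{i,i'}$ is a constant minus a variable $I$ as in Proposition \ref{prop-subg}, and there are at most $K^2$ terms. By H\"older's inequality, both $\Xi=K^{-2}(\Gamma-\Gamma_0)$ and $\Xi=R-R_0$ satisfy $\E_\Q e^{z\Xi}\le e^{Chz^2}$ for all real $z$. Integrating over a centred Gaussian $z$ with variance $2\lambda/N$ gives, for each fixed $\lambda>0$,
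\[
\E_\Q e^{\lambda\Xi^2/N}\le(1-4C\lambda h/N)^{-1/2}\to1,
\]
because $h=o(N)$. Since also $K^6=o(N)$, \eqref{Y} and Cauchy--Schwarz yield $\E_\Q e^{2|Y|}\to1$. Hence $\E_\Q e^{2Y}/(\E_\Q e^Y)^2\to1$, as required. \qed

\end{document}
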